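\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\Id}{\mathbf I}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Vn}{\mathbf V_n}
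\newcommand{\Vt}{\widetilde{\mathbf V}_n}
\newcommand{\Y}{\mathbf Y}
\newcommand{\dK}{\partial K}
\newcommand{\dv}{\mathsf d}
\newcommand{\hh}{\mathsf h}
\newcommand{\Nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\Sn}[2]{\vert #1\vert_{#2}}

\title{Degree-robust stability and interpolation properties\\ for Stokes-like virtual element spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct computable stabilizations for Stokes-like virtual element spaces in two and three dimensions whose stability constants depend neither on the degree of accuracy nor on the number and size of the edges and faces. On star-shaped elements, the constants depend only on the star-shapedness parameter. On arbitrary polygons, a variant of the construction gives constants that depend only on the angles. As a consequence, in two dimensions the discrete velocity converges at a rate that is optimal in both $h$ and $p$.
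\end{abstract}

\section{Introduction}\label{sec:intro}

The virtual element method (VEM)~\cite{basic} provides exactly divergence free approximations of the Stokes problem on polygonal and polyhedral meshes~\cite{BLV17,BLV18,BDV20}. Since the discrete functions are known only through their degrees of freedom, part of their energy on an element $K$ is replaced by a computable form $S^K$, which must satisfy
\begin{equation}\label{eq:stab}
\alpha_*\Sn{\bv}{1,K}^2\le S^K(\bv,\bv)\le\alpha^*\Sn{\bv}{1,K}^2 .
\end{equation}
The ratio $\alpha^*/\alpha_*$ enters the a priori error estimates as a factor.

For Stokes-like spaces, bounds of this type were first proved by Meng, Beir\~ao da Veiga, and Mascotto~\cite{MBM}. Their results hold for a fixed degree of accuracy $p$ on star-shaped elements without small edges or faces. The proofs rest on inverse estimates, and the constants do deteriorate: in the experiments of~\cite{MBM}, the ratio of the stability constants of the discrete bilinear form grows from about $6$ for $p=2$ to about $4400$ for $p=9$. It also grows when star-shapedness is lost.

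For Poisson-like spaces and fixed $p$, small edges and faces and certain anisotropic elements are treated in~\cite{BLR,BS,CC}, and stabilizations based on dual norms are designed in~\cite{BMPP}. Other norm equivalences for fixed $p$ use finite elements on a shape regular subdivision of $K$; see~\cite{CHW} and, for the Stokes problem, \cite{ZZZH}. The bounds in~\cite{BCMR,CMM} are explicit in $p$, but lose powers of $p$; see also the survey~\cite{survey}. For $hp$ a posteriori analysis we refer to~\cite{CGM,DFA}; the bounds in~\cite{CGM} are $p$-robust and bypass~\eqref{eq:stab}. The closest result to ours is due to Chernov and Mascotto~\cite{CM}, who observed that the $H^{1/2}(\dK)$ product is a $p$-robust stabilization for \emph{harmonic} virtual elements. Those spaces have no interior degrees of freedom. To our knowledge, no $p$-robust stabilization was available for the standard spaces, even for the Poisson problem.

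We prove the following results, with constants that are independent of $p$ and of the number and size of the edges and faces.
\begin{enumerate}
\item On polygons that are star-shaped with respect to a disk, the form
\[
(\Pi^0_{p-1}\nabla\bu,\Pi^0_{p-1}\nabla\bv)_{0,K}+(\bu,\bv)_{\frac12,\dK}
\]
satisfies~\eqref{eq:stab} on the whole virtual element space (Theorem~\ref{thm:star}).
\item Without star-shapedness, this form can degenerate exponentially in $p$ (Proposition~\ref{prop:counter}). A localized version satisfies~\eqref{eq:stab} on every polygon, with constants depending only on how close the angles are to $0$ and $2\pi$ (Theorem~\ref{thm:cover} and Corollary~\ref{cor:angles}).
\item On star-shaped polyhedra with arbitrary faces, the first result remains true once the trace is replaced by a computable face lifting (Theorem~\ref{thm:3D} and Proposition~\ref{prop:res}).
\item On star-shaped polygons, the interpolation error and the velocity error are of order $(h/p)^r$ for $H^{r+1}$ velocities and $H^{r-1}$ loads (Theorem~\ref{thm:interp} and Corollary~\ref{cor:conv}).
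\end{enumerate}
The main step is to split the stress of a virtual function into a polynomial and a divergence free part, without any inverse estimate. We do so with the regularized Poincar\'e operators of Costabel and McIntosh~\cite{CMc}, which are a known source of $p$-robust bounds for finite elements~\cite{BPS}.

\paragraph*{Notation.}
We write $(\cdot,\cdot)_{0,D}$, $\Nm{\cdot}{0,D}$, $\Sn{\cdot}{r,D}$, and $\Nm{\cdot}{\infty,D}$ for the $L^2$ product, the $L^2$ norm, the $H^r$ seminorm, and the maximum norm on $D$. The diameter and measure of $D$ are $h_D$ and $|D|$, and $\bar v_D$ is the average of $v$ over $D$. The space of polynomials of degree at most $k$ is $\Pol_k$, and $\Pi^0_k$ is the componentwise $L^2$ projector onto it. The divergence of a matrix is taken by rows. If $\Gamma$ is the boundary or a facet of a polytope in $\R^d$, we set
\[
(u,v)_{\frac12,\Gamma}:=\int_\Gamma\int_\Gamma\frac{(u(x)-u(y))\cdot(v(x)-v(y))}{|x-y|^d},
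\qquad
\Nm{v}{\frac12,\Gamma}^2:=h_\Gamma^{-1}\Nm{v}{0,\Gamma}^2+\Sn{v}{\frac12,\Gamma}^2,
\]
where $\Sn{v}{\frac12,\Gamma}^2:=(v,v)_{\frac12,\Gamma}$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ \emph{depending only on the parameter $\rho$} below, and $a\approx b$ means $a\lesssim b\lesssim a$. Throughout, $p\ge2$.

\paragraph*{The model problem.}
Given a polytope $\Omega\subset\R^d$, $d=2,3$, and $\bff\in[L^2(\Omega)]^d$, the Stokes velocity is the divergence free field $\bu\in[H^1_0(\Omega)]^d$ such that
\begin{equation}\label{eq:stokes}
(\nabla\bu,\nabla\bv)_{0,\Omega}=(\bff,\bv)_{0,\Omega}\qquad\forall\bv\in[H^1_0(\Omega)]^d\text{ with }\div\bv=0 .
\end{equation}

\paragraph*{Polytopal elements.}
Polytopes, and faces of polyhedra, are bounded, connected, open Lipschitz sets. We call $K$ \emph{$\rho$-star-shaped} if it is star-shaped with respect to every point of a ball of diameter $\rho h_K$. After scaling, such a $K$ is the image of the unit ball under a radial map whose bi-Lipschitz constants depend only on $\rho$; see, e.g., \cite[Section~2]{BS}. Hence
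\begin{equation}\label{eq:trace}
h_K^{-1}\Nm{v-\bar v_K}{0,K}+\Sn{v}{\frac12,\dK}\lesssim\Sn{v}{1,K},
\qquad
\Nm{v}{0,\dK}^2\lesssim\Nm{v}{0,K}\big(h_K^{-1}\Nm{v}{0,K}+\Sn{v}{1,K}\big),
\end{equation}
and every $g\in H^{1/2}(\dK)$ has an extension $Eg\in H^1(K)$ with
\begin{equation}\label{eq:ext}
\Sn{Eg}{1,K}\lesssim\Sn{g}{\frac12,\dK},\qquad h_K^{-1}\Nm{Eg}{0,K}\lesssim\Nm{g}{\frac12,\dK}.
\end{equation}
Moreover, if $w_{|F}\in H^1_0(F)$ for every facet $F$ of $K$, then
\begin{equation}\label{eq:bubbles}
\Sn{w}{\frac12,\dK}^2\lesssim\sum_F\Nm{w}{0,F}\Sn{w}{1,F}.
\end{equation}
Indeed, expanding in spherical harmonics and using the radial map gives
\[
\Sn{w}{\frac12,\dK}^2\approx\int_0^\infty\inf_{w=a+b}\big(t^{-2}\Nm{a}{0,\dK}^2+\Sn{b}{1,\dK}^2\big)\,dt .
\]
Bound~\eqref{eq:bubbles} follows by taking $a=w$ on the facets where $\Nm{w}{0,F}<t\Sn{w}{1,F}$, and $a=0$ on the others.

\paragraph*{Outline of the paper.}
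Section~\ref{sec:2D} deals with polygons and contains the arguments common to both dimensions. Section~\ref{sec:3D} deals with polyhedra. Section~\ref{sec:concl} summarizes the results and their limits.

\section{The two dimensional case}\label{sec:2D}

We recall the spaces in Section~\ref{ss:spaces} and split the stress in Section~\ref{ss:split}. Sections~\ref{ss:star} and~\ref{ss:cover} contain the stability estimates on star-shaped and on general elements, and Section~\ref{ss:interp} the interpolation estimates. Lemmas~\ref{lem:poincare} and~\ref{lem:split} and Theorems~\ref{thm:star} and~\ref{thm:cover} are stated and proved for $d=2,3$.

\subsection{Virtual element spaces in two dimensions}\label{ss:spaces}
For a polytope $K\subset\R^d$, let
\[
\Y_p(K):=\big\{\bv\in[H^1(K)]^d \;\big|\; \div\bv\in\Pol_{p-1},\ -\Delta\bv-\nabla s\in[\Pol_{p-2}]^d\text{ for some }s\in L^2(K)\big\}.
\]
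On a polygon, the virtual element space of~\cite{BLV17,MBM} is
\[
\Vn(K):=\big\{\bv\in\Y_p(K)\;\big|\;\bv_{|\dK}\text{ is continuous},\ \bv_{|e}\in[\Pol_p(e)]^2\text{ for every edge }e\big\}.
\]
In~\cite{MBM} the load is taken in $x^\perp\Pol_{p-3}$. This gives the same space, because $[\Pol_{p-2}]^2=\nabla\Pol_{p-1}\oplus x^\perp\Pol_{p-3}$ and gradients can be absorbed in $s$. The degrees of freedom (DoFs) are
\begin{itemize}
\item the values of $\bv$ at the vertices and at $p-1$ internal nodes of each edge;
\item the moments of $\bv$ against $x^\perp\Pol_{p-3}$;
\item the moments of $\div\bv$ against the polynomials in $\Pol_{p-1}$ with zero average.
\end{itemize}
From them one computes $\bv_{|\dK}$, $\div\bv$, and $\Pi^0_{p-2}\bv$~\cite{BLV17}. The identity
\begin{equation}\label{eq:ibp}
(\nabla\bv,\btau)_{0,K}=-(\bv,\div\btau)_{0,K}+(\bv,\btau\bn_K)_{0,\dK}\qquad\forall\btau\in[\Pol_{p-1}]^{d\times d}
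\end{equation}
then gives $\Pi^0_{p-1}\nabla\bv$. It also gives the $H^1$ projection $\Pi^\nabla_p\bv$ onto $[\Pol_p]^d$, whose constant is fixed by the average on $\dK$. The discrete bilinear form is
\begin{equation}\label{eq:ah}
a_h^K(\bu,\bv):=(\nabla\Pi^\nabla_p\bu,\nabla\Pi^\nabla_p\bv)_{0,K}+S^K(\bu-\Pi^\nabla_p\bu,\bv-\Pi^\nabla_p\bv).
\end{equation}
If $S^K$ satisfies~\eqref{eq:stab}, so does $a_h^K$, with constants $\min(1,\alpha_*)$ and $\max(1,\alpha^*)$.

\subsection{A polynomial splitting of the stress}\label{ss:split}
Let $K$ be $\rho$-star-shaped with $h_K=1$, and place the origin at the centre of the ball $B$ in the definition. Fix $\theta\in C_c^\infty(B)$, depending only on $\rho$, with $\int\theta=1$. For $u\in C^\infty(K)$ and $k\in\{0,d-1\}$, define
\[
P_ku(x):=\int_B\theta(a)(x-a)\int_0^1t^k\,u(a+t(x-a))\,dt\,da\in\R^d .
\]
For a vector field $\bw$, set $Q\bw:=\sum_i(P_0w_i)_i$. The operators $Q$ and $P_{d-1}$ are regularized Poincar\'e operators, and the next lemma is contained in~\cite{CMc}. We include a short proof, modelled on~\cite{Duran}, to display the dependence of the constant.

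\begin{lem}\label{lem:poincare}
The operators $P_k$ map $\Pol_\ell$ into $[\Pol_{\ell+1}]^d$ for all $\ell$. For all $u\in C^\infty(K)\cap L^2(K)$ and $j=1,\dots,d$,
\[
\div P_{d-1}u=u,\qquad Q\nabla u=u-\int_B\theta u,\qquad \Nm{P_k\partial_ju}{0,K}\lesssim\Nm{u}{0,K}.
\]
\end{lem}
\begin{proof}
The statement on polynomials is clear. The two identities follow by integrating over $(0,1)$ the $t$-derivatives of $t^du(a+t(x-a))$ and of $u(a+t(x-a))$.

If $x$ ranges in a compact subset of $K$, only the values of $u$ on a compact subset of $K$ are used. Multiplying by a cut-off function, we may thus assume $u\in C_c^\infty(\R^d)$ when proving the bound. The $i$-th component of $P_k\partial_ju$ is $x_iA_\theta u-A_{a_i\theta}u$, where
\[
A_\phi u(x):=\int_0^1t^ku_t(tx)\,dt,\qquad u_t(y):=\int\phi(a)\,\partial_ju(y+(1-t)a)\,da .
\]
For $t\le\frac12$, an integration by parts in $a$ and the Cauchy--Schwarz inequality give $\Nm{u_t}{\infty,\R^d}\lesssim\Nm{u}{0,\R^d}$.

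For $t\ge\frac12$, we take Fourier transforms. We have $\widehat{u_t}=m_t\widehat u$ with $|m_t(\xi)|\lesssim|\xi|(1+(1-t)|\xi|)^{-2}$, so that
\[
\int_{1/2}^1\big(|m_t(\xi)|+|m_t(\xi/t)|\big)\,dt\lesssim1\qquad\forall\xi\in\R^d .
\]
For any $w\in L^2(\R^d)$, Plancherel's identity and the Cauchy--Schwarz inequality with weight $|m_t(\xi)|$ then yield
\[
\int_{1/2}^1\Big|\int u_t(tx)w(x)\,dx\Big|\,dt
\lesssim\int_{1/2}^1\!\int|m_t(\xi)|\,|\widehat u(\xi)|\,|\widehat w(t\xi)|\,d\xi\,dt
\lesssim\Nm{u}{0,\R^d}\Nm{w}{0,\R^d}.
\]
Hence $\Nm{A_\phi u}{0,K}\lesssim\Nm{u}{0,\R^d}$, and the bound follows since $|x|\le1$ on $K$.
\end{proof}

\begin{lem}\label{lem:split}
Let $K$ be $\rho$-star-shaped and let $\bv\in\Y_p(K)$, with $-\Delta\bv-\nabla s=\bff\in[\Pol_{p-2}]^d$. There exist $\pi\in\Pol_{p-1}$ and $\btau\in[\Pol_{p-1}]^{d\times d}$ such that
\begin{equation}\label{eq:split}
\div(\btau-\pi\Id)=-\bff,\qquad \Nm{s+\pi}{0,K}+\Nm{\btau}{0,K}\lesssim\Sn{\bv}{1,K}.
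\end{equation}
In particular, $\nabla\bv+(s+\pi)\Id-\btau$ is divergence free in $K$.
\end{lem}
\begin{proof}
By scaling, assume $h_K=1$. Since $\Delta s=-\div\bff-\Delta\div\bv$ is a polynomial, $s$ is smooth inside $K$, and so is $\bv$. Set $\pi:=Q\bff-\int_B\theta s\in\Pol_{p-1}$. Applying $Q$ to the equation gives
\[
s+\pi=-Q\Delta\bv=-\sum_{i,j}\big(P_0\partial_j(\partial_jv_i)\big)_i .
\]
By Lemma~\ref{lem:poincare}, $\Nm{s+\pi}{0,K}\lesssim\Sn{\bv}{1,K}$.

The stress $\bsig:=\nabla\bv+(s+\pi)\Id$ satisfies $\div\bsig=\nabla\pi-\bff\in[\Pol_{p-2}]^d$. Let the $i$-th row of $\btau$ be $P_{d-1}(\div\bsig)_i$. By Lemma~\ref{lem:poincare} again, $\btau$ has degree at most $p-1$, $\div\btau=\div\bsig$, and $\Nm{\btau}{0,K}\lesssim\Nm{\bsig}{0,K}\lesssim\Sn{\bv}{1,K}$.
\end{proof}

\subsection{Stability estimates on star-shaped elements}\label{ss:star}
Consider the stabilization
\begin{equation}\label{eq:S}
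S^K(\bu,\bv):=(\Pi^0_{p-1}\nabla\bu,\Pi^0_{p-1}\nabla\bv)_{0,K}+(\bu,\bv)_{\frac12,\dK}.
\end{equation}
In two dimensions it is computable on $\Vn(K)$: the second term is a sum of integrals of known bounded rational functions over pairs of edges.

\begin{thm}\label{thm:star}
Let $K$ be $\rho$-star-shaped. There exist $0<\alpha_*\le\alpha^*$, depending only on $\rho$, such that the form~\eqref{eq:S} satisfies~\eqref{eq:stab} for all $p\ge2$ and all $\bv\in\Y_p(K)$, in particular for all $\bv\in\Vn(K)$.
\end{thm}
\begin{proof}
We start with the lower bound. Let $\pi$ and $\btau$ be as in Lemma~\ref{lem:split}, and set $\bsig:=\nabla\bv+(s+\pi)\Id$. The field $\bsig-\btau$ is divergence free, hence orthogonal to the gradient of $\bv-E\bv\in[H^1_0(K)]^d$. Therefore
\begin{align*}
\Sn{\bv}{1,K}^2&=(\bsig,\nabla\bv)_{0,K}-(s+\pi,\div\bv)_{0,K}\\
&=(\btau,\Pi^0_{p-1}\nabla\bv)_{0,K}+(\bsig-\btau,\nabla E\bv)_{0,K}-(s+\pi,\div\bv)_{0,K}.
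\end{align*}
Since $\div\bv\in\Pol_{p-1}$, it is the trace of the matrix $\Pi^0_{p-1}\nabla\bv$. By~\eqref{eq:split} and~\eqref{eq:ext},
\[
\Sn{\bv}{1,K}^2\lesssim\Sn{\bv}{1,K}\big(\Nm{\Pi^0_{p-1}\nabla\bv}{0,K}+\Sn{\bv}{\frac12,\dK}\big).
\]
The upper bound follows from~\eqref{eq:trace}, as $\Pi^0_{p-1}$ is an orthogonal projector.
\end{proof}

\begin{remark}
With the choice~\eqref{eq:S}, orthogonality turns~\eqref{eq:ah} into
\[
a_h^K(\bu,\bv)=(\Pi^0_{p-1}\nabla\bu,\Pi^0_{p-1}\nabla\bv)_{0,K}+(\bu-\Pi^\nabla_p\bu,\bv-\Pi^\nabla_p\bv)_{\frac12,\dK}.
\]
Thus, with this consistency term, only the boundary needs to be stabilized.
\end{remark}

\begin{remark}
Omitting $s$ and $\pi$ proves Theorem~\ref{thm:star} for scalar functions with $\Delta v\in\Pol_{p-2}$, hence for the Poisson-like spaces of~\cite{basic}. The enhanced spaces of~\cite{BLV18} lie in $\Y_{p+2}(K)$ and allow the computation of $\Pi^0_p\bv$. They are covered by using $\Pi^0_{p+1}\nabla$ in~\eqref{eq:S}.
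\end{remark}

\subsection{Stability estimates on general elements}\label{ss:cover}
We first show that star-shapedness cannot be dropped from Theorem~\ref{thm:star}.

\begin{prop}\label{prop:counter}
Let $K:=\{1<\max(|x_1|,|x_2|)<3\}\setminus\{x_1>0,\ |x_2|\le\frac1{20}\}$ and $p\ge3$. If the form~\eqref{eq:S} satisfies~\eqref{eq:stab} on $\Vn(K)$, then $\alpha_*\le Cp^{10}(697/702)^p$, with $C$ independent of $p$.
\end{prop}
\begin{proof}
Let $q:=(1-|x|^2/18)^{\lfloor(p-3)/2\rfloor}$ and $D:=(-2,2)^2$. Then
\[
\Nm{q}{0,K}\le C(17/18)^{p/2},\qquad\int_Dq\ge(Cp)^{-1}.
\]
Choose $\bff\in[\Pol_{p-2}]^2$ with $\rot\bff:=\partial_1f_2-\partial_2f_1=q$. Let $\mathbf Z$ be the space of divergence free functions in $\Vn(K)$ with zero trace. As $K$ is simply connected, each $\bv\in\mathbf Z$ has a stream function $\psi\in H^2_0(K)$, and
\[
|(\bff,\bv)_{0,K}|=|(q,\psi)_{0,K}|\le C\Nm{q}{0,K}\Sn{\bv}{1,K}\le C\alpha_*^{-1/2}\Nm{q}{0,K}\Nm{\Pi^0_{p-1}\nabla\bv}{0,K}.
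\]
By the Riesz theorem, there is $\btau\in[\Pol_{p-1}]^{2\times2}$ with $\Nm{\btau}{0,K}\le C\alpha_*^{-1/2}\Nm{q}{0,K}$ and $(\btau,\nabla\bv)_{0,K}=(\bff,\bv)_{0,K}$ on $\mathbf Z$. The Stokes velocity in $K$ with load $\bff+\div\btau$ belongs to $\mathbf Z$ and is orthogonal to its own load, so it vanishes. Hence the load is a gradient, and $\rot\div\btau=-q$.

Inverse estimates on rectangles give $|\div\btau|\le M:=Cp^4\Nm{\btau}{0,K}$ on $\overline K$. This set contains $\partial D$ except for the gap $\{2\}\times(-\frac1{20},\frac1{20})$. Only the even part of $\div\btau(2,\cdot)$ contributes to the integral over the gap. It is a polynomial of degree at most $p/2$ in $x_2^2$, bounded by $M$ for $x_2^2\in[\frac1{400},4]$. By Chebyshev's extremal property, it is bounded by $M(41/39)^{p/2}$ on the gap. Stokes' theorem on $D$ now gives
\[
(Cp)^{-1}\le\Big|\int_D\rot\div\btau\Big|\le Cp^4(41/39)^{p/2}\,\alpha_*^{-1/2}\,(17/18)^{p/2},
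\]
which is the assertion.
\end{proof}

We recover robustness by localizing with a partition of unity, as is done in flux equilibration~\cite{BPS}. A finite family $(K_j,\phi_j)$ is a \emph{$\rho$-admissible cover} of a polytope $K$ if
\begin{itemize}
\item each $K_j\subset K$ is a $\rho$-star-shaped polytope, with diameter $h_j$;
\item each point lies in at most $\rho^{-1}$ of the $K_j$, and $h_j\ge\rho h_k$ whenever $K_j\cap K_k\ne\emptyset$;
\item the $\phi_j\ge0$ are continuous piecewise polynomials on $\overline K$ with $\sum_j\phi_j=1$, $\phi_j=0$ on $K\setminus K_j$, and $|\nabla\phi_j|\le(\rho h_j)^{-1}$.
\end{itemize}
There is no restriction on the number of patches or on the ratios $h_j/h_K$. The function $\hh:=\sum_jh_j\phi_j$ satisfies $\hh\approx h_j$ on $K_j$.

Let $\Sigma$ be the finite dimensional space of all pairs
\begin{equation}\label{eq:Sigma}
\bmu=\sum_j\phi_j\btau_j,\qquad\bb=\sum_j(\btau_j-\pi_j\Id)\nabla\phi_j,
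\end{equation}
where $\btau_j\in[\Pol_{p-1}]^{d\times d}$, $\pi_j\in\Pol_{p-1}$, and the polynomial $\bff:=-\div(\btau_j-\pi_j\Id)$ is the same for all $j$. Define
\[
N(\bw):=\sup_{0\ne(\bmu,\bb)\in\Sigma}\frac{(\bmu,\nabla\bw)_{0,K}+(\bb,\bw)_{0,K}}{(\Nm{\bmu}{0,K}^2+\Nm{\hh\bb}{0,K}^2)^{1/2}} .
\]
This is the norm of an $L^2$ orthogonal projection of the pair $(\nabla\bw,\hh^{-1}\bw)$. Hence $N^2$ is a quadratic form and
\begin{equation}\label{eq:N}
N(\bw)^2\le\Sn{\bw}{1,K}^2+\Nm{\hh^{-1}\bw}{0,K}^2 .
\end{equation}
Given vectors $\bc_j\in\R^d$, write $\bv_c:=\sum_j\phi_j\bc_j$. The localized stabilization is
\begin{equation}\label{eq:Sloc}
S^K_{\rm loc}(\bv,\bv):=\Nm{\div\bv}{0,K}^2+\min_{(\bc_j)}\Big\{\Sn{\bv_c}{1,K}^2+N(\bv-\bv_c)^2+\sum_j\Nm{\phi_j(\bv-\bc_j)}{\frac12,\partial K_j}^2\Big\}.
\end{equation}
The minimum is a Schur complement, so~\eqref{eq:Sloc} is a quadratic form in $\bv$.

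It is computable from $\bv_{|\dK}$, $\div\bv$, and $\Pi^0_{p-2}\bv$. For the last term, this is because $\phi_j$ vanishes on $\partial K_j\cap K$. For $N$, set $\pi:=\sum_j\phi_j\pi_j$. Then $\div(\bmu-\pi\Id)=\bb-\bff$, and so
\[
(\bmu,\nabla\bw)_{0,K}+(\bb,\bw)_{0,K}=(\bff,\bw)_{0,K}+(\pi,\div\bw)_{0,K}+((\bmu-\pi\Id)\bn_K,\bw)_{0,\dK}.
\]

\begin{thm}\label{thm:cover}
Let $K$ have a $\rho$-admissible cover. There exist $0<\alpha_*\le\alpha^*$, depending only on $\rho$, such that $S^K_{\rm loc}$ satisfies~\eqref{eq:stab} for all $p\ge2$ and all $\bv\in\Y_p(K)$.
\end{thm}
\begin{proof}
We use the bounded overlap of the patches without further mention.

\medskip\noindent\textbf{A test pair.}
Let $-\Delta\bv-\nabla s=\bff\in[\Pol_{p-2}]^d$. Lemma~\ref{lem:split} on $K_j$ provides $\pi_j$ and $\btau_j$, which define a pair $(\bmu,\bb)\in\Sigma$ through~\eqref{eq:Sigma}. Set
\[
\bsig_j:=\nabla\bv+(s+\pi_j)\Id,\qquad s_0:=\sum_j\phi_j(s+\pi_j),\qquad\bsig:=\nabla\bv+s_0\Id .
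\]
Since $\sum_j\nabla\phi_j=0$, we have $\bb=\sum_j(\btau_j-\bsig_j)\nabla\phi_j$. Thus~\eqref{eq:split} gives
\begin{equation}\label{eq:pair}
\Nm{s_0}{0,K}+\Nm{\bsig}{0,K}+\Nm{\bmu}{0,K}+\Nm{\hh\bb}{0,K}\lesssim\Sn{\bv}{1,K}.
\end{equation}
If $\bw\in[H^1_0(K)]^d$, then $\phi_j\bw\in[H^1_0(K_j)]^d$, whence $(\bsig_j-\btau_j,\nabla(\phi_j\bw))_{0,K_j}=0$. Summing over $j$ yields
\begin{equation}\label{eq:weak}
(\bsig,\nabla\bw)_{0,K}=(\bmu,\nabla\bw)_{0,K}+(\bb,\bw)_{0,K}\lesssim\Sn{\bv}{1,K}N(\bw).
\end{equation}

\medskip\noindent\textbf{The lower bound.}
Let $(\bc_j)$ attain the minimum in~\eqref{eq:Sloc}. Let $\bz_j$ be the extension~\eqref{eq:ext} to $K_j$ of the trace of $\phi_j(\bv-\bc_j)$, continued by zero outside $K_j$, and let $\bz:=\sum_j\bz_j$. Each difference $\phi_j(\bv-\bc_j)-\bz_j$ lies in $[H^1_0(K_j)]^d$. Hence their sum $\bw:=\bv-\bv_c-\bz$ lies in $[H^1_0(K)]^d$. By~\eqref{eq:N} and~\eqref{eq:ext},
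\[
N(\bz)^2+\Sn{\bz}{1,K}^2\lesssim\sum_j\Nm{\phi_j(\bv-\bc_j)}{\frac12,\partial K_j}^2 .
\]
Using~\eqref{eq:pair}, \eqref{eq:weak}, and $N(\bw)\le N(\bv-\bv_c)+N(\bz)$, we conclude that
\[
\Sn{\bv}{1,K}^2=(\bsig,\nabla\bw)_{0,K}+(\bsig,\nabla(\bv_c+\bz))_{0,K}-(s_0,\div\bv)_{0,K}\lesssim\Sn{\bv}{1,K}\,S^K_{\rm loc}(\bv,\bv)^{1/2}.
\]

\medskip\noindent\textbf{The upper bound.}
Take $\bc_j:=\bar\bv_{K_j}$ and $\bv_j:=\phi_j(\bv-\bc_j)$. By~\eqref{eq:trace},
\[
h_j^{-1}\Nm{\bv_j}{0,K_j}+\Sn{\bv_j}{1,K_j}+\Nm{\bv_j}{\frac12,\partial K_j}\lesssim\Sn{\bv}{1,K_j}.
\]
Since $\bv-\bv_c=\sum_j\bv_j$, this and~\eqref{eq:N} bound every term in~\eqref{eq:Sloc}.
\end{proof}

\begin{cor}\label{cor:angles}
Let $K$ be a polygon with all interior angles in $[\gamma,2\pi-\gamma]$, $\gamma>0$. There is a cover of $K$, independent of $p$, for which $S^K_{\rm loc}$ satisfies~\eqref{eq:stab} on $\Vn(K)$ with constants depending only on $\gamma$.
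\end{cor}
\begin{proof}
By~\cite{BEG}, $K$ has a conforming triangulation whose angles are bounded below in terms of $\gamma$ only. Take its vertex patches $K_z$ and its hat functions $\phi_z$. Shape regularity gives the second and third conditions of an admissible cover.

It also shows that the lines containing the sides opposite to $z$ lie at distance at least $c(\gamma)h_{K_z}$ from $z$. For an interior node, $K_z$ is therefore star-shaped with respect to the disk of this radius centred at $z$. For a boundary node, it is star-shaped with respect to a sector of this disk with opening at least $\gamma$, which contains a disk of comparable size. Theorem~\ref{thm:cover} applies with $\rho=\rho(\gamma)$.
\end{proof}

Corollary~\ref{cor:angles} applies uniformly to rectangles of any aspect ratio and to the pinched pentagons in~\cite[Figure~1]{MBM}. Such degeneracies affect only the number of patches.

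\subsection{Interpolation estimates}\label{ss:interp}
In this section the elements are $\rho$-star-shaped polygons, $r$ is an integer with $1\le r\le p$, and hidden constants may also depend on $r$. We use the polynomial approximation bounds of~\cite{BaSu}, combined with Stein's extension and the Bramble--Hilbert lemma: if $u\in H^k(K)$ and $k\le\min(r,\ell)+1$, there is $q\in\Pol_\ell$ such that
\begin{equation}\label{eq:hp}
\Sn{u-q}{j,K}\lesssim\big(h_K/(\ell+1)\big)^{k-j}\Sn{u}{k,K},\qquad j=0,\dots,k.
\end{equation}

Let $\bu\in[H^2(K)]^2$. On each edge $e$, let $\bg\in[\Pol_p(e)]^2$ agree with $\bu$ at the endpoints and satisfy $\bg'=\Pi^0_{p-1}\bu'$, the prime denoting the tangential derivative. We define $\bu_I$ as the minimizer of $\Sn{\bu-\bv}{1,K}$ among all $\bv\in\Vn(K)$ with
\begin{equation}\label{eq:uI}
\bv_{|\dK}=\bg,\qquad\div\bv=\Pi^0_{p-1}\div\bu .
\end{equation}
The two conditions are compatible, because $\bu-\bg$ is orthogonal to $[\Pol_{p-2}(e)]^2$ on each edge.

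\begin{thm}\label{thm:interp}
For all $\bu\in[H^{r+1}(K)]^2$, we have $\Sn{\bu-\bu_I}{1,K}\lesssim(h_K/p)^r\Sn{\bu}{r+1,K}$.
\end{thm}
\begin{proof}
Let $\bq\in[\Pol_p]^2$ be given by~\eqref{eq:hp} with $k=r+1$. On each edge, $\Sn{\bu-\bg}{1,e}\le\Sn{\bu-\bq}{1,e}$. The orthogonality to $[\Pol_{p-2}(e)]^2$ gives $\Nm{\bu-\bg}{0,e}\lesssim(h_e/p)\Sn{\bu-\bg}{1,e}$. By~\eqref{eq:bubbles}, \eqref{eq:trace}, and~\eqref{eq:hp},
\[
\Sn{\bu-\bg}{\frac12,\dK}^2\lesssim\frac{h_K}p\Nm{\nabla(\bu-\bq)}{0,\dK}^2\lesssim(h_K/p)^{2r}\Sn{\bu}{r+1,K}^2 .
\]
Let $\bz$ solve the Stokes problem in $K$ with zero load, trace $\bg-\bq$, and divergence $\Pi^0_{p-1}\div(\bu-\bq)$. The inf-sup constant of $K$ is bounded below in terms of $\rho$~\cite{CD}. Hence~\eqref{eq:ext} and~\eqref{eq:trace} give
\[
\Sn{\bz}{1,K}\lesssim\Sn{\bu-\bg}{\frac12,\dK}+\Sn{\bu-\bq}{1,K}.
\]
The function $\bq+\bz$ belongs to $\Vn(K)$ and satisfies~\eqref{eq:uI}. Therefore $\Sn{\bu-\bu_I}{1,K}\le\Sn{\bu-\bq}{1,K}+\Sn{\bz}{1,K}$, which concludes the proof.
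\end{proof}

Consider now a conforming mesh of $\Omega$ with mesh size $h$. Let $\mathbf Z_n$ be the space of divergence free fields in $[H^1_0(\Omega)]^2$ that belong to $\Vn(K)$ on each element. The virtual element velocity is the function $\bu_n\in\mathbf Z_n$ such that
\[
\sum_Ka_h^K(\bu_n,\bv)=(\Pi^0_{p-2}\bff,\bv)_{0,\Omega}\qquad\forall\bv\in\mathbf Z_n,
\]
where the projector acts elementwise and the stabilization is~\eqref{eq:S}.

\begin{cor}\label{cor:conv}
If the solution to~\eqref{eq:stokes} belongs to $[H^{r+1}(\Omega)]^2$ and $\bff\in[H^{r-1}(\Omega)]^2$, then
\[
\Sn{\bu-\bu_n}{1,\Omega}\lesssim(h/p)^r\big(\Sn{\bu}{r+1,\Omega}+\Sn{\bff}{r-1,\Omega}\big).
\]
\end{cor}
\begin{proof}
By~\eqref{eq:uI}, $\be:=\bu_n-\bu_I$ belongs to $\mathbf Z_n$. Let $\bq_K\in[\Pol_p]^2$ approximate $\bu$ as in~\eqref{eq:hp}. Since $a_h^K$ is exact when one of its arguments is in $[\Pol_p]^2$,
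\[
\sum_Ka_h^K(\be,\be)=(\Pi^0_{p-2}\bff-\bff,\be-\Pi^0_{p-2}\be)_{0,\Omega}+\sum_K\big[(\nabla(\bu-\bq_K),\nabla\be)_{0,K}-a_h^K(\bu_I-\bq_K,\be)\big].
\]
The assertion follows from Theorems~\ref{thm:star} and~\ref{thm:interp}, and from~\eqref{eq:hp} applied to $\bu$, $\bff$, and $\be$.
\end{proof}

\section{The three dimensional case}\label{sec:3D}

Theorem~\ref{thm:star} is valid on polyhedra, but there the trace of a virtual function is itself virtual, so~\eqref{eq:S} is not computable. We introduce a computable substitute for the trace in Section~\ref{ss:spaces3}, prove stability in Section~\ref{ss:stab3}, and make the construction explicit in Section~\ref{ss:res}.

\subsection{Virtual element spaces in three dimensions}\label{ss:spaces3}

\paragraph*{Spaces on faces and polyhedra.}
On a face $F$, let
\[
W(F):=\{v\in H^1(F)\cap C^0(\overline F)\mid\Delta_Fv\in\Pol_p(F),\ v_{|e}\in\Pol_p(e)\text{ for every edge }e\text{ of }F\}.
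\]
The enhanced space $\Vn(F)$ consists of the $\bv\in[W(F)]^3$ that have the same moments as their $H^1(F)$ projection onto $[\Pol_p(F)]^3$ against homogeneous polynomials of degrees $p-1$ and $p$. Its DoFs are the boundary values and the moments up to degree $p-2$. From them one computes $\bv_{|\partial F}$ and all moments up to degree $p$~\cite{AABMR}.

The space on a polyhedron $K$ considered in~\cite{MBM}, following~\cite{BDV20}, is
\begin{equation}\label{eq:V3}
\Vn(K):=\{\bv\in\Y_p(K)\mid\bv_{|\dK}\text{ is continuous},\ \bv_{|F}\in\Vn(F)\text{ for every face }F\}.
\end{equation}
Its DoFs are those on the faces, the moments of $\bv$ against $x\wedge[\Pol_{p-3}]^3$, and the moments of $\div\bv$ against the polynomials in $\Pol_{p-1}$ with zero average. Since $[\Pol_{p-2}]^3=\nabla\Pol_{p-1}\oplus x\wedge[\Pol_{p-3}]^3$, one computes $\div\bv$, $\Pi^0_{p-2}\bv$, and, by~\eqref{eq:ibp}, $\Pi^0_{p-1}\nabla\bv$.

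\paragraph*{A lifting on faces.}
Let $X(F)$ be the space of continuous piecewise polynomials of degree $m\ge p+3$ on a triangulation $\mathcal T_F$ of $F$ whose nodes include the vertices of $F$. Let $v\in H^1(F)$ have a continuous trace of degree at most $p$ on each edge. We define $L_Fv$ as the minimizer of $\Sn{w}{1,F}$ among all $w\in X(F)$ such that
\begin{equation}\label{eq:L}
w=v\ \text{ on }\partial F,\qquad(w-v,q)_{0,F}=0\quad\forall q\in\Pol_p(F).
\end{equation}
Such functions $w$ exist, because $X(F)$ contains the products of $\Pol_p$ with the cubic bubble of a triangle. Finite element substitutes for virtual functions are also used, for fixed $p$ and on the whole element, in~\cite{ZZZH}.

If $v\in W(F)$ and $w$ satisfies~\eqref{eq:L}, then $(\nabla v,\nabla(w-v))_{0,F}=0$, so that $\Sn{w}{1,F}^2=\Sn{v}{1,F}^2+\Sn{v-w}{1,F}^2$. Hence
\begin{equation}\label{eq:best}
\Sn{v-L_Fv}{1,F}=\min\{\Sn{v-w}{1,F}\mid w\in X(F)\text{ satisfies }\eqref{eq:L}\}.
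\end{equation}
In particular, $L_F$ reproduces $\Pol_p(F)$. We let $L$ act as $L_F$ on each face and each component. For $\bv\in\Vn(K)$, the function $L\bv$ is continuous on $\dK$ and computable from the DoFs.

Replacing $\Vn(F)$ by $L_F\Vn(F)$ in~\eqref{eq:V3} defines a space $\Vt(K)$. It contains $[\Pol_p]^3$ and has the same DoFs as $\Vn(K)$. Functions in the two spaces with equal DoFs have the same divergence and the same projections $\Pi^0_{p-2}$, $\Pi^0_{p-1}\nabla$, and $\Pi^\nabla_p$. The two spaces thus lead to the same linear system.

\subsection{Stability estimates}\label{ss:stab3}
Consider the computable stabilization
\begin{equation}\label{eq:S3}
S^K(\bu,\bv):=(\Pi^0_{p-1}\nabla\bu,\Pi^0_{p-1}\nabla\bv)_{0,K}+(L\bu,L\bv)_{\frac12,\dK}.
\end{equation}
We say that $X(F)$ \emph{resolves} $W(F)$ if
\begin{equation}\label{eq:res}
\Sn{v-L_Fv}{1,F}\le\tfrac12|F|^{1/2}h_F^{-2}\Nm{v-\bar v_F}{0,F}\qquad\forall v\in W(F).
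\end{equation}
Section~\ref{ss:res} provides such a space on every polygon $F$.

\begin{thm}\label{thm:3D}
Let $K$ be a $\rho$-star-shaped polyhedron, with any number of faces of any shape and size. There exist $0<\alpha_*\le\alpha^*$, depending only on $\rho$, such that for all $p\ge2$ the form~\eqref{eq:S3} satisfies~\eqref{eq:stab}
\begin{enumerate}
\item[(i)] on $\Vt(K)$, for any triangulations $\mathcal T_F$ and any $m\ge p+3$;
\item[(ii)] on $\Vn(K)$, if $X(F)$ resolves $W(F)$ on every face.
\end{enumerate}
\end{thm}
\begin{proof}
On $\Vt(K)\subset\Y_p(K)$ we have $L\bv=\bv_{|\dK}$, so (i) follows from Theorem~\ref{thm:star}. By the same theorem, (ii) follows once we prove $\Sn{L\bv}{\frac12,\dK}\approx\Sn{\bv}{\frac12,\dK}$ on $\Vn(K)$.

Let $v$ be a component of $\bv$. Friedrichs' inequality, \eqref{eq:res}, and $|F|\le h_F^2$ give
\[
\Nm{v-L_Fv}{0,F}\le h_F\Sn{v-L_Fv}{1,F}\le\tfrac12\Nm{v-\bar v_F}{0,F}.
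\]
Hence $\Nm{v-\bar v_F}{0,F}\le2\Nm{L_Fv-\bar v_F}{0,F}$. Since $v$ and $L_Fv$ have the same average, for both $w=v$ and $w=Lv$ we deduce from~\eqref{eq:res} that
\[
h_F\Sn{v-L_Fv}{1,F}^2\le\frac{|F|}{h_F^3}\Nm{w-\bar w_F}{0,F}^2=\frac1{2h_F^3}\int_F\int_F|w(x)-w(y)|^2\le\tfrac12\Sn{w}{\frac12,F}^2 .
\]
The function $v-Lv$ vanishes on all edges. By~\eqref{eq:bubbles} and Friedrichs' inequality,
\[
\Sn{v-Lv}{\frac12,\dK}^2\lesssim\sum_Fh_F\Sn{v-L_Fv}{1,F}^2\le\min\big(\Sn{v}{\frac12,\dK}^2,\Sn{Lv}{\frac12,\dK}^2\big).
\]
The triangle inequality concludes the proof.
\end{proof}

\begin{remark}
Functions in $\Vt(K)$ have known traces. Thus $S^K_{\rm loc}$ is computable on $\Vt(K)$, and Theorem~\ref{thm:cover} extends part (i) to every polyhedron with a $\rho$-admissible cover.
\end{remark}

\subsection{Construction of the face spaces}\label{ss:res}
Scale $F$ so that $h_F=1$. Fix a triangulation $\mathcal T_F^0$ whose boundary nodes are exactly the vertices of $F$. Let $\ell\in(0,1]$ be a lower bound for the heights of its triangles and for the distance from each vertex of $F$ to the edges not containing it. Set $\Lambda:=p/\ell\ge2$.

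For $x\in\overline F$, let $\dv(x)$ be the distance from $x$ to the vertices of $F$. Let $\lambda(x)$ be the radius of the largest open disk centred at $x$ that meets at most one closed edge. Then
\begin{equation}\label{eq:lfs}
\ell\,\dv(x)/3\le\lambda(x)\le\dv(x).
\end{equation}
The upper bound is clear. For the lower one, let a disk of radius $t$ centred at $x$ meet two edges, at points $y$ and $y'$. If the edges are disjoint, then $2t\ge\ell$. If they share a vertex $a$, dilate about $a$ until one of the points, say $y$, reaches the end of its edge. This shows that $|y-y'|\ge\ell|y-a|$, whence $\dv(x)\le t+2t/\ell$.

Given $\delta>0$, we call a node $z$ of $\mathcal T_F$ \emph{far} if its patch lies in the closed disk of radius $\lambda(z)/2$ centred at $z$. We call it \emph{near} if it is not far and its patch lies in $U_\delta:=\{x\in\overline F\mid\dv(x)\le\delta\}$.

\begin{prop}\label{prop:res}
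There is an absolute constant $C_0$ with the following property. Let
\[
0<\kappa\le1,\qquad0<\delta\le(\kappa/\Lambda)^{C_0},\qquad m\ge C_0(p+|\log\delta|).
\]
Let $\mathcal T_F$ be a conforming refinement of $\mathcal T^0_F$ in which all heights are at least $\kappa\delta$ and every node is far or near. Then $X(F)$ resolves $W(F)$.
\end{prop}

By~\eqref{eq:lfs}, a node $z$ is far or near as soon as the triangles containing it have diameter at most $\ell\max(\dv(z),\delta)/12$. Uniform refinement achieves this on every polygon, with $\kappa=\ell^2/24$. Geometric refinement towards the vertices, as in $hp$ finite elements~\cite{Schwab}, achieves it with $O(|\log\delta|)$ triangles, where $\kappa$ and the implied constant depend only on $\ell$. On the regular faces of~\cite{MBM}, $\ell$ is bounded below. There, $O(\log p)$ triangles and $m=O(p)$ suffice, so that $\dim X(F)=O(p^2\log p)$.

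\begin{proof}
In this proof, $C$ denotes absolute constants. Since $L_F$ reproduces constants, it is enough to consider $v\in W(F)$ with $\bar v_F=0$ and $\Nm{v}{0,F}=1$. Set $f:=\Delta_Fv$ and $g:=v_{|\partial F}$. We take $C_0$ large, so that in particular $\delta<\ell/2$ and $m\ge p+3$.

\medskip\noindent\textbf{Step 1: bounds on the data.}
Let $T\in\mathcal T^0_F$ have barycentric coordinates $\beta_1,\beta_2,\beta_3$ and bubble $b_T:=\beta_1\beta_2\beta_3$. Consider polynomials of degree at most $p+6$ on $T$, or on one of its sides. By Markov's inequality, their $W^{2,\infty}$ norm, their $L^2$ norm, and their $L^2$ norms weighted by the corresponding bubble or by its square are equivalent up to factors $\Lambda^C$. The identity $(f,b_T^2f)_{0,T}=(v,\Delta(b_T^2f))_{0,T}$ thus gives $\Nm{f}{\infty,T}\le\Lambda^C$.

If the side $e=\{\beta_1=0\}$ is an edge of $F$, extend $g_{|e}$ to a polynomial $g_e$ that is homogeneous of degree $p$ in $(\beta_2,\beta_3)$. Then $\Nm{g_e}{\infty,T}=\Nm{g}{\infty,e}$. Green's formula with $\psi:=\beta_1(\beta_2\beta_3)^2g_e$ reads
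\[
|\nabla\beta_1|\int_e(\beta_2\beta_3)^2g^2=(f,\psi)_{0,T}-(v,\Delta\psi)_{0,T},
\]
and gives $\Nm{g}{\infty,e}\le\Lambda^C$.

Take the piecewise linear function on $\mathcal T_F^0$ that equals $g$ at the vertices of $F$ and vanishes at the other nodes. Add the homogeneous extensions of the remainders on the edges. This produces a continuous piecewise polynomial $G$ of degree $p$ with trace $g$. Using also the maximum principle for $v$, we arrive at
\begin{equation}\label{eq:data}
\Nm{f}{\infty,F}+\Nm{v}{\infty,F}+\Nm{\nabla G}{\infty,F}\le\Lambda^C .
\end{equation}

\medskip\noindent\textbf{Step 2: decay at the vertices.}
Let $v_0:=v-G\in H^1_0(F)$. For $t\le\ell/2$, the set $U_t$ consists of at most $C\ell^{-2}$ nonoverlapping sectors of opening less than $2\pi$. Friedrichs' inequality on circular arcs gives
\begin{equation}\label{eq:hardy}
\Nm{w/\dv}{0,U_t}\le2\Sn{w}{1,U_t}\qquad\forall w\in H^1_0(F).
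\end{equation}
Let $\zeta:=\min(\max(\dv,\delta),\ell/2)^{-1/4}$ and $w:=\zeta v_0$. We have $\Nm{\zeta}{0,F}\le\Lambda^C$. Moreover, $|\nabla\zeta|\le\zeta/(4\dv)$ on $U_{\ell/2}$ and $\nabla\zeta=0$ elsewhere, so that $\Nm{v_0\nabla\zeta}{0,F}\le\frac12\Sn{w}{1,F}$ by~\eqref{eq:hardy}. Using~\eqref{eq:data},
\begin{align*}
\tfrac34\Sn{w}{1,F}^2&\le\Sn{w}{1,F}^2-\Nm{v_0\nabla\zeta}{0,F}^2=(\nabla v_0,\nabla(\zeta w))_{0,F}\\
&=-(\zeta f,w)_{0,F}-(\zeta\nabla G,\nabla w+v_0\nabla\zeta)_{0,F}\le\Lambda^C\Sn{w}{1,F}.
\end{align*}
Since $\zeta=\delta^{-1/4}$ on $U_\delta$, this and~\eqref{eq:hardy} imply
\begin{equation}\label{eq:near}
\Sn{v_0}{1,U_\delta}+\delta^{-1}\Nm{v_0}{0,U_\delta}\le\Lambda^C\delta^{1/4}.
\end{equation}

\medskip\noindent\textbf{Step 3: approximation at far nodes.}
Let $z$ be far, $\lambda:=\lambda(z)\le1$, and let $D$ be the open disk of radius $3\lambda/4$ centred at $z$.

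Suppose first that $D$ meets an edge $e$. Then the concentric disk of radius $\lambda$ cuts a chord of length at least $\lambda$ from $e$, and contains a half disk lying in $F$. Choose Cartesian coordinates $(x,y)$ with $e\subset\{y=0\}$, and let $g_0(x)$ be the polynomial $g_{|e}$. If instead $D\subset F$, choose the origin at $z$ and set $g_0:=0$. In both cases, define
\[
q(x,y):=\operatorname{Re}g_0(x+iy)+\int_0^y\int_0^{y-t}\operatorname{Re}f(x+i\xi,t)\,d\xi\,dt .
\]
Then $q\in\Pol_{p+2}$, $\Delta q=f$, and $q(x,0)=g_0(x)$.

A polynomial of degree $p$ bounded by $1$ on an interval of length $\lambda/2$ is bounded by $C^p$ at all complex points within distance $4\lambda$ of it. We apply this fact to $g_0$ on the chord, and to $f$ in each variable on a square of side $\lambda/2$ contained in the half disk or in $D$. By~\eqref{eq:data}, $\Nm{q}{\infty,D}\le C^p\Lambda^C$.

The function $v-q$ is harmonic in $D\cap F$ and vanishes on $D\cap\partial F$. By odd reflection if needed, it extends to a harmonic function on $D$ bounded by $C^p\Lambda^C$. Let $q_z\in\Pol_{m-1}$ be the sum of $q$ and the Taylor polynomial of degree $m-1$ of $v-q$ at $z$. The patch of $z$ lies in the concentric disk whose radius is $2/3$ of that of $D$. Hence Cauchy's estimates give, on the patch,
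\begin{equation}\label{eq:far}
|v-q_z|+\lambda|\nabla(v-q_z)|\le C^p\Lambda^C(3/4)^m .
\end{equation}
If $z\in\partial F$, then $z\in e$ and the Taylor polynomial vanishes on $\{y=0\}$. In that case $q_z=g$ on the part of $\partial F$ in the patch.

\medskip\noindent\textbf{Step 4: conclusion.}
We glue the local approximations with the hat functions $\varphi_z$ of $\mathcal T_F$, as in~\cite{MB}:
\[
w_1:=\sum_{z\text{ far}}\varphi_zq_z+\sum_{z\text{ near}}\varphi_zG\in X(F).
\]
Then $w_1=g$ on $\partial F$, and
\[
v-w_1=\sum_{z\text{ far}}\varphi_z(v-q_z)+\sum_{z\text{ near}}\varphi_zv_0 .
\]
We have $|\nabla\varphi_z|\le(\kappa\delta)^{-1}$, and $\lambda(z)\ge\kappa\delta$ at far nodes. Thus~\eqref{eq:near} and~\eqref{eq:far} yield
\begin{equation}\label{eq:w1}
\Sn{v-w_1}{1,F}\le\Lambda^C\big(\kappa^{-1}\delta^{1/4}+(\kappa\delta)^{-1}C^p(3/4)^m\big).
\end{equation}

It remains to correct the moments. On each $T\in\mathcal T^0_F$, let $q_T\in\Pol_p$ solve $(b_Tq_T,q)_{0,T}=(v-w_1,q)_{0,T}$ for all $q\in\Pol_p$. The norm equivalences of Step~1 give $\Sn{b_Tq_T}{1,T}\le\Lambda^C\Nm{v-w_1}{0,T}$. The function $w_1+\sum_Tb_Tq_T$ belongs to $X(F)$ and satisfies~\eqref{eq:L}. By~\eqref{eq:best} and Friedrichs' inequality, $\Sn{v-L_Fv}{1,F}$ is bounded by the right-hand side of~\eqref{eq:w1}, with a larger $C$.

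For $C_0$ large enough, the conditions on $\delta$ and $m$ make this quantity at most $\ell/4$. Since $|F|\ge\ell^2/2$, bound~\eqref{eq:res} follows.
\end{proof}

\section{Conclusions}\label{sec:concl}
On star-shaped polygons and polyhedra, the Stokes-like virtual element spaces admit computable stabilizations whose constants depend only on the star-shapedness parameter. On general polygons, the constants depend only on the angles. In two dimensions, this removes the loss in $p$ that the stabilization causes in the velocity error estimate.

The price is a boundary term that couples all facets of an element and, in three dimensions, a two dimensional finite element problem on each face. We have not tested these stabilizations numerically. We have also not proved bounds that are uniform as an angle tends to $0$ or $2\pi$, part (ii) of Theorem~\ref{thm:3D} without star-shapedness, or $p$-optimal interpolation estimates in three dimensions.

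\end{document}
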